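\documentclass[nofootinbib,amsmath,amssymb,aps,pre,onecolumn,eqsecnum,notitlepage]{revtex4-1}
\usepackage{bm}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonuniversal Self-Organized Critical Behavior in a Turbulent Environment:\\ Exact Relations, Two-Loop Approximation, and Sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hwa--Kardar ``running sandpile'' with spatially quenched noise, advected by the Avellaneda--Majda velocity ensemble, is studied with the field theoretic renormalization group (RG). A one-loop analysis by Antonov, Gulitskiy, Kakin, and Serov [Phys. Rev. E {\bf 103}, 042106 (2021)] found overlapping stability regions of fixed points, that is, nonuniversality. We determine the nonuniversal region beyond that approximation. For slowly varying velocity with spectrum $k^{1-\xi}$ in dimension $d=6-\eps$, a Ward identity shows that it is the wedge $2\eps/3<\xi<2-2\Delta_h$ to all orders, where $\Delta_h$ is the critical dimension of the height without advection. The fully nontrivial fixed point is a saddle whenever it is physical, and its critical dimensions are exact. The complete two-loop calculation gives $\Delta_h=1-3\eps/8+\eps^2/192$. For rapidly varying velocity, with dispersion law $\omega\sim k^{2-\eta}$ and $\eta>0$, the known fixed points do not extend beyond one loop: sweeping of the quenched noise generates a pole that cannot be removed multiplicatively. We solve the swept model at one loop for any sweeping strength. Nonuniversality survives, but it is controlled by $2(\xi-\eta)/(2-\eta)$ instead of $\xi-\eta$. Finally, for noise with spectrum $|\omega|^{-2\theta}$, nonuniversality occurs for every $0<\theta\le1/2$, while for $-1/4<\theta<0$ it gives way to a new attractive fixed point with exactly known dimensions.
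\end{abstract}

\maketitle

\section{Introduction}

Self-organized criticality (SOC) is the emergence of scaling in a driven dissipative system without any tuning of parameters~\cite{BTW}. Its universal features can be studied with stochastic equations for coarse-grained fields. One such equation was proposed by Hwa and Kardar~\cite{HK} for the height $h(t,{\bm x})$ of a sandpile with a preferred direction of transport. In a medium that moves along this direction with velocity $v(t,{\bm x}_\bot)$, it reads
\begin{equation}
\partial_t h+v\,\partial_\parallel h=\partial_\bot^2h+\nu_0\,\partial_\parallel^2h-\partial_\parallel h^2/2+f .
\label{eq1}
\end{equation}
Here ${\bm x}=({\bm x}_\bot,x_\parallel)$ is $d$-dimensional. The transverse diffusivity is not renormalized and has been set to unity.

The noise $f$ is Gaussian with zero mean and
\begin{equation}
\langle f(t,{\bm x})f(0,{\bm 0})\rangle=N(t)\,\delta^{(d)}({\bm x}),\qquad
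\widehat N(s)\equiv\int_0^\infty dt\,e^{-st}N(t)=D_0\,s^{-2\theta}.
\label{noise}
\end{equation}
Its spectrum is $2D_0\cos(\pi\theta)|\omega|^{-2\theta}$ for $|\theta|<1/2$. The value $\theta=0$ gives the white noise of~\cite{HK}. The value $\theta=1/2$ gives the spatially quenched noise, $N(t)=D_0$.

The velocity is taken from the Gaussian Avellaneda--Majda ensemble~\cite{AM}, with zero mean and
\begin{equation}
K(t,{\bm x}_\bot)\equiv\langle v(t,{\bm x}_\bot)v(0,{\bm 0})\rangle=\frac{B_0}{2\alpha_0}\int\frac{d^{d-1}{\bm q}}{(2\pi)^{d-1}}\,q^{3-d-\xi}\exp\left(i{\bm q}\cdot{\bm x}_\bot-\alpha_0q^{2-\eta}|t|\right).
\label{vel}
\end{equation}
We assume $\xi<2$, so that no infrared (IR) cutoff is needed. At large scales the velocity varies more slowly than $h$ if $\eta<0$, and faster if $\eta>0$.

For white noise, Galilean symmetry fixes the critical dimensions exactly, both without advection~\cite{HK,BJ1} and with it~\cite{AK,AGKS}. Quenched noise breaks this symmetry. The model without advection was studied at one loop in~\cite{Stat}. The full problem was studied at one loop by Antonov, Gulitskiy, Kakin, and Serov~\cite{AGKS}, whose paper is our starting point. They found four fixed points with overlapping stability regions, so that the IR behavior can depend on the initial couplings. For $\eta>0$ they obtained the same pattern with $\xi$ replaced by $\xi-\eta$. They left open whether a coincidence between critical dimensions at two of the points persists in higher orders, and proposed the study of noises that interpolate between white and quenched. Subsequent work on this model~\cite{Later} has concentrated on isotropic velocity ensembles and the Navier--Stokes equation. To our knowledge, the problem with quenched noise has not been treated beyond one loop.

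Several ideas used below come from related problems. Janssen and Schmittmann~\cite{JS} derived all-order relations and discontinuous crossovers for biased diffusion with two competing noises. Becker and Janssen~\cite{BJ2} reduced a driven system with conserving quenched disorder to a static two-loop calculation. Vertex renormalization by temporally correlated noise was studied for the Burgers equation in~\cite{Medina} and for the critical driven lattice gas in~\cite{Mukherji}. Our stability condition is of the Harris type~\cite{Harris}, and the role of large-scale sweeping in turbulence goes back to Kraichnan~\cite{Kraichnan}.

In the present paper we consider three cases. Throughout, ``exact'' means valid to all orders of perturbation theory.

{\it Case 1: quenched noise and $\eta\le0$.} With $\eps=6-d$, we show that the nonuniversal region for physical couplings is exactly
\begin{equation}
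\frac{2\eps}{3}<\xi<\xi_+(\eps),\qquad \xi_+=2-2\Delta_h^{\rm HK}=\frac{3\eps}{4}-\frac{\eps^2}{96}+O(\eps^3).
\label{main}
\end{equation}
Here $\Delta_h^{\rm HK}$ is the dimension of $h$ without advection. The coincidence noticed in~\cite{AGKS} is exact. We also compute all the RG functions for frozen velocity to two loops.

{\it Case 2: quenched noise and $0<\eta<\xi$.} The substitution $\xi\to\xi-\eta$ fails at two loops. The correct substitution is $\xi\to\zeta$, where
\begin{equation}
\zeta=\frac{2(\xi-\eta)}{2-\eta}.
\label{zeta}
\end{equation}
We obtain the upper boundary $\zeta=\xi_+$ exactly, and the rest of the flow in the leading order.

{\it Case 3: $-1/4<\theta<1/2$ and $\eta\le0$.} The sign of $\theta$ decides between nonuniversality and a new universality class.

The three cases are treated in parallel. Section~\ref{sec:QFT} gives the field theoretic formulation and Sec.~\ref{sec:Ren} the renormalization. The fixed points are found in Sec.~\ref{sec:RG} and the critical dimensions in Sec.~\ref{sec:Dim}. Section~\ref{sec:Conc} contains the conclusions. All the graphs are calculated in Appendices~\ref{AppA} and~\ref{AppB}.

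\section{Field theoretic formulation of the models}
\label{sec:QFT}

The stochastic problem is equivalent~\cite{Book} to the field theory with the action
\begin{equation}
{\cal S}=\frac12\,h'Nh'+h'\left(-\partial_t+\partial_\bot^2+\nu_0\partial_\parallel^2-m^2\right)h+\frac12\,(\partial_\parallel h')\,(h+v)^2-\frac12\,vK^{-1}v .
\label{action}
\end{equation}
Here $h'$ is the response field, integrations are implied, and the mass $m$ is an IR regulator. We have completed the square in the interaction by adding $v^2\partial_\parallel h'/2$. This term is a total derivative because $\partial_\parallel v=0$.

\subsection{Case 1: quenched noise and slow velocity}

The theory is logarithmic at $\eps=6-d=0$ and $\xi=\eta=0$. The coupling constants are
\begin{equation}
g_0=\frac{D_0\,\Gamma(1+\eps/2)}{(4\pi)^{d/2}\,\nu_0^{3/2}},\qquad
w_0=\frac{B_0}{2\alpha_0\nu_0}\,\frac{S_{d-1}}{(2\pi)^{d-1}}\,\frac{\pi\xi/2}{\sin(\pi\xi/2)},
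\label{couplings}
\end{equation}
where $S_d$ is the area of the unit sphere in $d$ dimensions. In the leading order, $g$ and $w$ correspond to $g$ and $w'/2$ of~\cite{AGKS}.

For $\eta<0$ the parameter $\alpha$ flows to zero, and the velocity is frozen. For $\eta=0$ it is a fixed parameter, and we include the factor $1/(1+\alpha_0)$ in $w_0$. Both couplings are proportional to variances. Only the quadrant $g,w\ge0$ is therefore physical.

\subsection{Case 2: quenched noise and fast velocity}

Rescale $t\to L^2t$ and ${\bm x}_\bot\to L{\bm x}_\bot$ in Eq.~\eqref{vel}, and substitute ${\bm q}\to L^{-2/(2-\eta)}{\bm q}$. This gives the identity
\begin{equation}
L^{2-\zeta}K(L^2t,L{\bm x}_\bot)=K\big(t,L^{-\eta/(2-\eta)}{\bm x}_\bot\big).
\end{equation}
For $0<\eta<\xi<2$ the right side tends to $K(t,{\bm 0})\propto|t|^{-1+\zeta/2}$ as $L\to\infty$. Thus, on the scales that matter for $h$, the leading part of the velocity is a {\it spatially uniform} process $V(t)$. We write its spectrum as $2\kappa_0|\Omega|^{-\zeta/2}$. It produces the superdiffusion $\langle x_\parallel^2\rangle\sim t^{1+\zeta/2}$ known for the passive problem~\cite{AM,Glimm}.

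The nonuniform remainder obeys $\int dt\,[K(t,{\bm 0})-K(t,{\bm x}_\bot)]\propto|{\bm x}_\bot|^{\tilde\xi}$ with $\tilde\xi=\xi-\eta$. This is the rapid-change shear considered in~\cite{AGKS}. It is weaker than $V$ at large scales, since $\tilde\xi<\zeta$.

For white noise, $V$ could be eliminated by passing to the co-moving frame. Quenched noise is attached to the laboratory frame, so $V$ cannot be eliminated. We therefore introduce the {\it swept model}: the action~\eqref{action} with $v=V(t)$ and the couplings $g_0$ and $y_0=\kappa_0/\nu_0$. It is logarithmic at $\eps=\zeta=0$, where $V$ is white. The coupling $y$ will not be assumed small.

\subsection{Case 3: noise with power-law spectrum}

The logarithmic dimension is now $d_c=4+4\theta$. We put $\eps=d_c-d$ and $g_0=D_0S_d/[(2\pi)^d\nu_0^{3/2}]$, while $w_0$ is the same as in Case~1.

\section{Renormalization of the models}
\label{sec:Ren}

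At the logarithmic point the canonical dimensions are $d_h=d_v=1$ and $d_{h'}=d-1$. Every external leg $h'$ carries a derivative $\partial_\parallel$. The real divergence index of a 1-irreducible function is then
\begin{equation}
\delta'=d+2-d\,N_{h'}-N_h-N_v ,
\end{equation}
with $N_{h'}\ge1$ by causality. For $d>2$, only the functions with $N_{h'}=1$ and $N_h+N_v\le2$ can diverge.

In Cases~1 and~3 one must also consider subgraphs that consist of several groups of vertices widely separated in time, since these could require nonlocal counterterms. Each group has its own external $h'$. Two groups joined by a noise line have index at most $-2$, as noted for quenched noise in~\cite{AGKS}. Two groups joined only by frozen velocity lines correspond to the structure $\int d{\bm x}_\bot(\int dt\,dx_\parallel\,h\,\partial_\parallel h')^2$, whose index is $3-d$. Further groups lower the index. No such counterterms arise for $d_c>3$, which is the reason for the restriction $\theta>-1/4$.

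We now derive the Ward identity. Expand the action~\eqref{action} around arbitrary backgrounds $\bar h'$, $\bar h$, and $\bar v({t,{\bm x}_\bot})$. The backgrounds enter the loop graphs only through the term $(\partial_\parallel h')(h+v)^2$. The loop part of the generating functional of 1-irreducible functions thus has the form
\begin{equation}
\Gamma_{\rm loop}[\bar h',\bar h,\bar v]=\Gamma_{\rm loop}[\bar h',\bar h+\bar v].
\label{Ward}
\end{equation}
This holds for any Gaussian statistics of $f$ and $v$, and does not rely on Galilean symmetry.

The reflection $x_\parallel\to-x_\parallel$, accompanied by a change of sign of all the fields, forbids the counterterm $h'\partial_\parallel h$. Hence the only counterterms are $h'\partial_\parallel^2h$ and $(\partial_\parallel h')(h+v)^2$. Adding them preserves Eq.~\eqref{Ward}, so the argument applies in every order. The mass is not renormalized, and
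\begin{equation}
Z_v=Z_h=Z_{h'}^{-1},\qquad \nu_0=\nu Z_\nu,\qquad
g_0=g\mu^\eps Z_h^2Z_\nu^{-3/2},\qquad w_0=w\mu^\xi Z_h^2Z_\nu^{-1}.
\label{Z}
\end{equation}

By Eq.~\eqref{Ward}, both independent constants can be found from the two-point function in a uniform background $\bar h=c$. At zero frequency and small longitudinal momentum $p$, the inverse mean response function is
\begin{equation}
m^2+icp\,(1+\cA)+\nu_0p^2(1+\cB)+\dots
\label{AB}
\end{equation}
We use the normalization conditions $Z_h^{-1}=1+\cA$ and $Z_\nu^{-1}=1+\cB$ at $\mu=m$. In the expressions below, $m=1$.

\subsection{Case 1: quenched noise and slow velocity}

For frozen velocity, the calculation of Appendix~\ref{AppA} gives
\begin{align}
\cA&=-\frac{g_0}{6\eps}+g_0^2\left(\frac1{8\eps^2}+\frac{13}{576\,\eps}\right)+\frac{g_0w_0}{\eps+\xi}\left(\frac1{4\xi}-\frac16\right),
\label{A2}\\
\cB&=\frac{2g_0}{3\eps}+\frac{w_0}{\xi}-g_0^2\left(\frac2{9\eps^2}+\frac{7}{432\,\eps}\right)-\frac{g_0w_0}{\eps+\xi}\left(\frac1{3\xi}+\frac1{3\eps}+\frac5{72}\right).
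\label{B2}
\end{align}
The one-loop terms are given without approximation, and only the poles are kept in the two-loop terms. A graph with $n$ velocity lines and no noise lines is proportional to $p^{2n}$. For this reason $\cA=0$ and $\cB=w_0/\xi$ exactly at $g_0=0$.

\subsection{Case 2: quenched noise and fast velocity}

First consider the rapid-change ensemble with exponent $\tilde\xi$ and cutoff $q>m$. This is the limit $\alpha\to\infty$ used in~\cite{AGKS}. The one-loop terms are those of Eqs.~\eqref{A2} and~\eqref{B2} with $\xi\to\tilde\xi$. The mixed term, however, becomes (Appendix~\ref{AppA})
\begin{equation}
\cA\big|_{g_0w_0}=\frac1{4\eps\tilde\xi}-\frac1{16\,\eps(\eps+\tilde\xi)}+\text{simple poles}.
\label{Awhite}
\end{equation}
Multiplicative renormalizability requires the double pole to be $1/[4\tilde\xi(\eps+\tilde\xi)]$, as in Eq.~\eqref{A2}. The difference is $3/[16\,\eps(\eps+\tilde\xi)]$. It leaves the singular term $3gw/(16\eps)$ in the anomalous dimension of $h$.

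The origin of this term is a divergent subgraph multiplied by $\int_m dq\,q^{-1-\tilde\xi}$, which is the IR-dominated sweeping diffusivity. No counterterm independent of $m$ can remove it. The rapid-change fixed points with $w^*\neq0$ therefore cannot be continued beyond one loop in terms of $g$ and $w$ alone.

The missing coupling is $y$. By Eq.~\eqref{Ward}, it is renormalized like $w$, that is, $y_0=y\mu^\zeta Z_h^2Z_\nu^{-1}$. In the first order in $g$ and all orders in $y$, the swept model at $\zeta=0$ gives (Appendix~\ref{AppB})
\begin{equation}
\cA=-\frac{g_0}{\eps}\,a(y),\qquad \cB=\frac{g_0}{\eps}\,b(y),
\label{ABone}
\end{equation}
where
\begin{equation}
a(y)=\frac{r+3}{3r(1+r)^3},\qquad b(y)=\frac{12r^3+21r^2+5r-6}{6r(1+r)^3},\qquad r=\sqrt{1+y}.
\label{aby}
\end{equation}
The expansion $a(y)=1/6-3y/16+\dots$ reproduces the residue $3/16$ of the offending pole. This is an independent check of both calculations.

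\subsection{Case 3: noise with power-law spectrum}

At one loop, $\cA=-a_\theta g_0/\eps$ and $\cB=b_\theta g_0/\eps+w_0/\xi$, where (Appendix~\ref{AppB})
\begin{equation}
a_\theta=\frac{\theta(1+2\theta)}{4(1+\theta)},\qquad b_\theta=\frac{(1+2\theta)(3+2\theta)}{8(1+\theta)}.
\label{abtheta}
\end{equation}
At $\theta=1/2$ and $\theta=0$ these reproduce the coefficients of~\cite{AGKS}. In the latter comparison one must use $N(t)=2D_0\delta(t)$.

\section{Renormalization group, fixed points, and scaling regimes}
\label{sec:RG}

Let $\gamma_F=\mu\partial_\mu\ln Z_F$, $\beta_g=\mu\partial_\mu g$, and $\beta_w=\mu\partial_\mu w$, all at fixed bare parameters. Equations~\eqref{Z} give the exact relations
\begin{equation}
\beta_g=g\left(-\eps+\tfrac32\gamma_\nu-2\gamma_h\right),\qquad
\beta_w=w\left(-\xi+\gamma_\nu-2\gamma_h\right).
\label{beta}
\end{equation}
Moreover, $\gamma_h=0$ and $\gamma_\nu=w$ exactly at $g=0$. A fixed point is IR attractive if the eigenvalues of the matrix $\Omega=\partial(\beta_g,\beta_w)/\partial(g,w)$ have positive real parts. We number the points as in~\cite{AGKS}. The following description is exact in Cases~1 and~3.

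The point (1) is Gaussian, $g^*=w^*=0$. It is attractive for $\eps<0$, $\xi<0$.

The point (2) has $w^*=0$ and describes the model without advection. Its eigenvalues are $\omega=\partial_g\beta_g$ and $\xi_+-\xi$, where
\begin{equation}
\xi_+=\gamma_\nu^*-2\gamma_h^*=\tfrac23\left(\eps-\gamma_h^*\right).
\label{xiplus}
\end{equation}

The point (3) has $g^*=0$, $w^*=\xi$, and describes passive advection. Its eigenvalues are $\xi$ and $3\xi/2-\eps$.

The point (4) has both couplings nonzero. The two brackets in Eq.~\eqref{beta} then vanish, which gives
\begin{equation}
\gamma_\nu^*=2(\eps-\xi),\qquad \gamma_h^*=\eps-\tfrac32\xi,\qquad
\det\Omega=g^*w^*\left(\partial_w\gamma_\nu\,\partial_g\gamma_h-\partial_g\gamma_\nu\,\partial_w\gamma_h\right).
\label{four}
\end{equation}

For small $\eps>0$ one has $\omega>0$, so the points (2) and (3) are both attractive precisely when $2\eps/3<\xi<\xi_+$. By Eq.~\eqref{xiplus}, {\it their stability regions overlap if and only if $\gamma_h^*<0$ in the model without advection.}

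\subsection{Case 1: quenched noise and slow velocity}

Apply the operator $\eps g_0\partial_{g_0}+\xi w_0\partial_{w_0}$ to $\ln(1+\cA)$ and $\ln(1+\cB)$. Then substitute
\begin{equation}
g_0=g\left(1+\frac{4g}{3\eps}+\frac{3w}{2\xi}\right),\qquad w_0=w\left(1+\frac g\eps+\frac w\xi\right).
\end{equation}
All the poles cancel, which checks the double poles in Eqs.~\eqref{A2} and~\eqref{B2}. The result is
\begin{equation}
\gamma_h=-\frac g6+\frac{13}{288}\,g^2-\frac16\,gw,\qquad
\gamma_\nu=\frac23\,g+w-\frac7{216}\,g^2-\frac5{72}\,gw .
\label{gammas}
\end{equation}
Note that $Z_h$ does depend on $w$, contrary to a remark in Appendix~B of~\cite{AGKS}. The exactness of the point (3) is unaffected, because $\gamma_h$ is proportional to $g$. The two-loop $\beta$ functions are
\begin{align}
\beta_g&=g\left(-\eps+\frac43g+\frac32w-\frac5{36}g^2+\frac{11}{48}gw\right),\\
\beta_w&=w\left(-\xi+g+w-\frac{53}{432}g^2+\frac{19}{72}gw\right).
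\end{align}

At the point (2), up to $O(\eps^3)$,
\begin{equation}
g^*=\frac{3\eps}4+\frac{15\eps^2}{256},\qquad
\gamma_h^*=-\frac\eps8+\frac{\eps^2}{64},\qquad
\omega=\eps-\frac{5\eps^2}{64}.
\label{two}
\end{equation}
Together with Eq.~\eqref{xiplus}, this gives the expansion of $\xi_+$ in Eq.~\eqref{main}. The boundaries of the wedge do not involve the $gw$ terms. They are thus the same for every finite $\alpha$ at $\eta=0$.

To describe the point (4), we introduce the distances to the two exact boundaries,
\begin{equation}
U=9\,(\xi-2\eps/3),\qquad W=8\,(\xi_+-\xi).
\end{equation}
The map $(g,w)\to(\gamma_\nu,\gamma_h)$ has a nonzero Jacobian at the origin, so Eqs.~\eqref{four} have a unique small solution. It merges with the point (3) at $U=0$ and with the point (2) at $W=0$. Hence $g^*\propto U$ and $w^*\propto W$ in all orders. At two loops,
\begin{gather}
g^*=U\left(1+\frac{13U}{48}-W\right),\qquad w^*=W\left(1+\frac{77U}{72}+\frac{3W}{16}\right),\\
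{\rm tr}\,\Omega=\frac43U+W+\frac{4U^2+11UW+9W^2}{48},\qquad
\det\Omega=-\frac{UW}6\left(1+\frac{U+3W}{16}\right).
\label{saddle}
\end{gather}

The point (4) thus lies inside the physical quadrant only in the wedge~\eqref{main}, and there it is a saddle. The regions where it was found to be an attractive node or focus in~\cite{AGKS} have $g^*w^*<0$. They cannot be reached from physical initial data, since both axes are invariant under the flow.

For small $\eps$ and $\xi$ the global picture follows. Trajectories with small nonnegative initial couplings stay bounded in the IR limit. There are no closed orbits or loops inside the quadrant, because the vector field $(\beta_g,\beta_w)/(gw)$ has positive divergence (the Dulac criterion). Every trajectory therefore ends at a fixed point. For $\eps>0$ and $g,w>0$, this is the point (2) if $\xi<2\eps/3$ and the point (3) if $\xi>\xi_+$. Inside the wedge, the stable manifold of the point (4) separates the two basins.

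Varying the strength of the velocity across this manifold produces a transition between the two universality classes. At a distance $\delta$ from the transition, the crossover length is proportional to $\delta^{-1/|\lambda_-|}$. Here $\lambda_-$ is the negative root of $\lambda^2-\lambda\,{\rm tr}\,\Omega+\det\Omega=0$, given to second order by Eq.~\eqref{saddle}.

\subsection{Case 2: quenched noise and fast velocity}

The $\beta$ functions of the swept model are given by Eq.~\eqref{beta} with $w\to y$ and $\xi\to\zeta$.

At the point (2), where $y^*=0$, the eigenvalue in the $y$ direction is $\xi_+-\zeta$. This is exact: it uses only the Ward identity and the fact that the nonanalytic spectrum of $V$ needs no counterterm. The residual shear has the larger eigenvalue $\xi_+-\tilde\xi$. {\it The point (2) is therefore attractive for $\zeta<\xi_+$, and not in the whole region $\xi-\eta<\xi_+$.} Since $\zeta=\tilde\xi\,(1+\eta/2+\dots)$, the difference is of the same order as the two-loop correction to $\xi_+$.

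We analyze the rest of the flow in the first order in $g$, where $\gamma_h=-g\,a(y)$ and $\gamma_\nu=g\,b(y)$. Put $f_1=3b/2+2a$ and $f_2=b+2a$. Then
\begin{equation}
\beta_g=g\,[-\eps+gf_1(y)],\qquad \beta_y=y\,[-\zeta+gf_2(y)].
\end{equation}
A fixed point with $0<y^*<\infty$ must satisfy
\begin{equation}
\frac\zeta\eps=\frac{f_2}{f_1}=\frac{2+4\rho}{3+4\rho},\qquad
\rho=\frac ab=\frac{2(r+3)}{12r^3+21r^2+5r-6}.
\end{equation}
The derivative $d\rho/dr$ has the sign of $-(24r^3+129r^2+126r+21)$. Hence $\rho$ decreases strictly from $1/4$ to $0$, and $f_2/f_1$ decreases strictly from $3/4$ to $2/3$. There is one such point if $2\eps/3<\zeta<3\eps/4$, and none otherwise. It is a saddle, because $\det\Omega=g^2yf_1^2\,(f_2/f_1)'<0$. The shear is irrelevant there, with eigenvalue $\zeta-\tilde\xi>0$.

It remains to consider $y\to\infty$, where $b\simeq2/\sqrt y$ and $a/b\to0$. The proper coupling is now $\hat g=2g/\sqrt y$. Restoring the shear, we have $\gamma_h=0$, $\gamma_\nu=\hat g+w$, and
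\begin{equation}
\beta_{\hat g}=\hat g\left(-\eps+\zeta/2+\gamma_\nu\right),\qquad
\beta_w=w\,(-\tilde\xi+\gamma_\nu),\qquad
\beta_{1/y}=(\zeta-\gamma_\nu)/y .
\end{equation}
The first two equations lead to $\gamma_\nu^*=\max\{\eps-\zeta/2,\ \tilde\xi\}$. The value $y=\infty$ is attractive when $\gamma_\nu^*<\zeta$, that is, when $\zeta>2\eps/3$.

Nonuniversality thus survives for fast velocity. In the wedge, the point (2) competes with a regime dominated by sweeping, and the saddle between them lies at a finite value of $y$.

\subsection{Case 3: noise with power-law spectrum}

Now $\gamma_h=-a_\theta g$ and $\gamma_\nu=b_\theta g+w$. Put $f_\theta=3b_\theta/2+2a_\theta$, which is positive. The point (2) has $g^*=\eps/f_\theta$, and in the leading order
\begin{equation}
\xi_+=\frac{6(1+2\theta)}{9+14\theta}\,\eps=\frac{2\eps}3+\frac{8\theta\,\eps}{3(9+14\theta)}.
\label{xitheta}
\end{equation}
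For the point (4), Eqs.~\eqref{four} give
\begin{equation}
g^*=\frac{3\xi/2-\eps}{a_\theta},\qquad w^*=\frac{f_\theta\,(\xi_+-\xi)}{a_\theta},\qquad
{\rm tr}\,\Omega=f_\theta g^*+w^*,\qquad \det\Omega=-a_\theta g^*w^* .
\end{equation}
The sign of $a_\theta$ is that of $\theta$, so there are three possibilities at small $\eps>0$.

For $\theta>0$, the points (2) and (3) are both attractive in the wedge $2\eps/3<\xi<\xi_+$, and the point (4) is a saddle. Quenched noise is thus not special: arbitrarily small $\theta>0$ already produces nonuniversality.

For $\theta=0$, Galilean symmetry gives $\gamma_h=0$, and the wedge shrinks to the line $\xi=2\eps/3$ of~\cite{AK,AGKS}.

For $-1/4<\theta<0$, neither (2) nor (3) is attractive in the wedge $\xi_+<\xi<2\eps/3$. The point (4) is physical and attractive there. It defines a new universality class, in which both the nonlinearity and the advection are relevant.

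\section{Critical scaling and critical dimensions}
\label{sec:Dim}

With the normalization $\Delta_\bot=1$, the RG equation gives in the standard way~\cite{Book,AGKS}
\begin{equation}
\Delta_\omega=2,\qquad \Delta_\parallel=1+\frac{\gamma_\nu^*}2,\qquad
\Delta_h=\Delta_v=1-\frac{\gamma_\nu^*}2+\gamma_h^*,\qquad \Delta_{h'}=d-1+\Delta_\parallel-\Delta_h .
\label{dims}
\end{equation}
At a point with $g^*\neq0$ these dimensions determine the pair correlation function,
\begin{equation}
\langle h(t,{\bm x})h(0,{\bm 0})\rangle\simeq r_\bot^{-2\Delta_h}\,{\cal F}\big(t/r_\bot^2,\ x_\parallel/r_\bot^{\Delta_\parallel}\big),\qquad r_\bot=|{\bm x}_\bot| .
\label{corr}
\end{equation}
Comparison with Eq.~\eqref{xiplus} shows that $\xi_+=2-2\Delta_h^{\rm HK}$, as stated in Eq.~\eqref{main}.

\subsection{Case 1: quenched noise and slow velocity}

At the point (2), Eqs.~\eqref{two} give, up to $O(\eps^3)$,
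\begin{equation}
\Delta_h^{\rm HK}=1-\frac{3\eps}8+\frac{\eps^2}{192},\qquad
\Delta_\parallel^{\rm HK}=1+\frac\eps4+\frac{\eps^2}{96},\qquad
\Delta_{h'}^{\rm HK}=\Delta_h^{\rm HK}+4 .
\end{equation}
The first-order terms are those of~\cite{Stat,AGKS}. The second-order terms are small. The truncated series gives the wedge $2/3<\xi<0.74$ for $d=5$ and $4/3<\xi<1.46$ for $d=4$.

At the point (3), $\Delta_h=1-\xi/2$ and $\Delta_\parallel=1+\xi/2$ exactly~\cite{AGKS}. The correlator~\eqref{corr} is then proportional to the vanishing running coupling $g$, which changes its exponent from $2\Delta_h$ to $2-\eps+\xi/2$.

At the point (4), Eqs.~\eqref{four} and~\eqref{dims} give
\begin{equation}
\Delta_h=\Delta_v=1-\frac\xi2,\qquad \Delta_\parallel=1+\eps-\xi,\qquad \Delta_{h'}=5-\frac\xi2 .
\label{dimfour}
\end{equation}
These values were obtained at one loop in~\cite{AGKS}. We see that they receive no corrections. The equality of $\Delta_h$ at the points (3) and (4), left unexplained there, is also exact. Whenever $w^*\neq0$, the dimension of $v$ is fixed by its prescribed correlator, and the Ward identity transfers it to $h$.

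\subsection{Case 2: quenched noise and fast velocity}

The point (2) has the same dimensions as in Case~1. At the saddle, Eq.~\eqref{dimfour} holds in our approximation with $\xi\to\zeta$. In the regime $y\to\infty$ the sweeping diffusivity exceeds the renormalized $\nu$. The longitudinal scale in the laboratory frame then grows as $r_\bot^{1+\zeta/2}$, instead of $r_\bot^{1+(\xi-\eta)/2}$.

The Kolmogorov values $\xi=8/3$, $\eta=4/3$ were assigned in~\cite{AGKS} to the point (2) for $d\le3$, on the basis of $\xi-\eta=4/3$. That assignment neglects sweeping. These values lie outside the range $\xi<2$, and Eq.~\eqref{zeta} formally gives $\zeta=4$ for them.

\subsection{Case 3: noise with power-law spectrum}

At the point (2), $\Delta_h=1-\xi_+/2$ and $\Delta_\parallel=1+\eps-\xi_+$, with $\xi_+$ from Eq.~\eqref{xitheta}. At the point (4), which is attractive for $\theta<0$, the dimensions are exact:
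\begin{equation}
\Delta_h=1-\frac\xi2,\qquad \Delta_\parallel=5+4\theta-d-\xi,\qquad \Delta_\omega=2 .
\end{equation}

\section{Conclusion}
\label{sec:Conc}

The nonuniversality of the advected Hwa--Kardar model is not an artifact of the one-loop approximation. For slow velocity it is decided, to all orders, by the sign of a single anomalous dimension of the model without advection. For quenched noise it occupies the wedge~\eqref{main}, whose lower boundary is exact and whose upper boundary is now known to second order. The fully nontrivial point describes the transition between the two competing regimes and has exact critical dimensions.

Fast velocity acts differently. Its leading effect is to sweep the sandpile across the quenched noise, which requires an additional coupling and changes the controlling exponent to $\zeta$. The memory of the noise matters through the sign of $\theta$: persistent noise gives competing universality classes, and antipersistent noise gives a mixed one.

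The results have the following limits. They are statements of perturbative RG near the logarithmic dimension. In Case~2 only the upper boundary is established beyond the leading order. For quenched noise and $d\le3$, the truncated series gives $\Delta_h^{\rm HK}<0$ and $\xi_+>2$. Higher powers of $h$ and the IR cutoff of the velocity can then no longer be ignored, and we make no quantitative claim there. That range, which includes Kolmogorov turbulence, remains open.

\appendix

\section{Details of the two-loop calculation}
\label{AppA}

We put $\nu_0=m=1$ and write $x$ for the longitudinal component of a loop momentum $k$. In the background $c$ and at zero frequency, define
\begin{equation}
G_k=\frac1{k^2+1+icx},\qquad R_k=-ixG_k,\qquad C_k=D_0G_kG_{-k}.
\end{equation}
Without advection, the stationary equation is $h=Gf+R\,h^2/2$. A small perturbation obeys $\delta h=G\,\delta f+R\,(h\,\delta h)$. The inverse mean response is therefore $G_p^{-1}+ip\,\Pi$, where
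\begin{equation}
\Pi=\langle hRh+hRhRh+hRhRhRh+\dots\rangle_{\text{1-ir}}=c\,\cA-ip\,\cB+\dots
\label{Pi}
\end{equation}
We call the lines $R$ displayed in Eq.~\eqref{Pi} the backbone. The momentum $p$ flows only along the backbone. At $p=c=0$,
\begin{equation}
\partial_cC_k=0,\qquad \partial_cR_k=X_k\equiv-x^2G_k^2,\qquad i\,\partial_pR_{k+p}=Y_k\equiv G_k+2X_k .
\end{equation}
Thus $\cA$ is obtained by replacing one line $R$ by $X$ in all possible ways. Likewise, $\cB$ is obtained by replacing one backbone line by $Y$.

At one loop, $D_0\int_kG^3=g_0/\eps$ and $D_0\int_kx^2G^4=g_0/(6\eps)$. Hence $\cA=\int CX=-g_0/(6\eps)$ and $\cB=\int CY=2g_0/(3\eps)$.

\subsection{Terms of order $g_0^2$}

Label the lines by momenta with $k_1+k_2+k_3=0$, write $\bar R_3=R_{-k_3}$, and omit the factor $D_0^2$. There are four contributions to $\Pi$.
\begin{enumerate}
\item[(i)] The backbone $R_1$ multiplied by the second-order correlator $2x_1x_3G_1^3G_2^2G_3+\frac12x_1^2G_1^2G_2^2G_3^2$. After integration over $k_2$ this correlator is even in $c$, so it is not differentiated.
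\item[(ii)] The backbone $R_1\bar R_3$ multiplied by the triple correlator $T=R_1C_2C_3+R_2C_1C_3+R_3C_1C_2$.
\item[(iii)] The nested graph $C_1C_2R_1\bar R_3R_1$.
\item[(iv)] The crossed graph $C_1C_2R_1\bar R_3R_2$.
\end{enumerate}

Let $S[P]$ be the sum of all replacements of one backbone line by an even function $P$. In (ii) the two replacements cancel, because $T$ is symmetric and $\bar R_3=-R_3$ at $c=0$. Relabeling so that $P$ sits on line~1, we find
\begin{equation}
S[P]=\iint P_1\Big(4x_1x_3G_1^3G_2^2G_3+\tfrac12x_1^2G_1^2G_2^2G_3^2+2x_2x_3G_1^2G_2^3G_3-x_3^2G_2^2G_3^4-x_2x_3G_2^3G_3^3\Big).
\end{equation}
The derivative $\partial_cT$ gives one more contribution to $\cA$. In terms of the integrals $J_i$ of Table~\ref{tab}, it equals $-J_{11}$, and
\begin{gather}
S[G]=4J_1+\tfrac12J_2+2J_3-J_4-J_5,\qquad S[X]=-4J_6-\tfrac12J_7-2J_8+J_9+J_{10},\\
\cA\big|_{g_0^2}=S[X]-J_{11},\qquad \cB\big|_{g_0^2}=S[G]+2S[X].
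\label{sums}
\end{gather}

To evaluate the integrals, write $G_i^a=\int ds_i\,s_i^{a-1}e^{-s_i(k_i^2+1)}/\Gamma(a)$. The momentum integration gives $(4\pi)^{-d}{\cal U}^{-d/2}$, where ${\cal U}=s_1s_2+s_1s_3+s_2s_3$. It also replaces the numerator by its Gaussian average, with
\begin{equation}
\langle x_1^2\rangle=\frac{s_2+s_3}{2{\cal U}},\qquad \langle x_1x_2\rangle=-\frac{s_3}{2{\cal U}},
\end{equation}
and permutations. The fourth moments needed are
\begin{align}
4{\cal U}^2\langle x_1^4\rangle&=3(s_2+s_3)^2,& 4{\cal U}^2\langle x_1^3x_3\rangle&=-3s_2(s_2+s_3),\nonumber\\
4{\cal U}^2\langle x_1^2x_3^2\rangle&={\cal U}+3s_2^2,& 4{\cal U}^2\langle x_1^2x_2x_3\rangle&=3s_2s_3-{\cal U}.
\end{align}
In units of $g_0^2$, everything reduces to the symmetric integrals
\begin{equation}
F_{abc}=\frac1{\Gamma^2(1+\eps/2)}\int d^3s\,s_1^{a-1}s_2^{b-1}s_3^{c-1}\,{\cal U}^{-n+\eps/2}e^{-s_1-s_2-s_3},\qquad a+b+c=2n .
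\end{equation}

Integration over the overall scale gives $\Gamma(\eps)$ times a projective integral containing $(s_1+s_2+s_3)^{-\eps}$. Without that factor and at $\eps=0$, the variables $(s_2s_3,s_1s_3,s_1s_2)$ turn it into the Dirichlet integral $\Gamma(n-a)\Gamma(n-b)\Gamma(n-c)/\Gamma(n)$. For $a,b,c<n$ this is the residue of $F_{abc}$, so that
\begin{equation}
F_{332}=\frac1{6\eps},\qquad F_{442}=\frac1{12\eps},\qquad F_{433}=\frac1{24\eps}.
\end{equation}

For $a=n$ there is a subdivergence at $s_2,s_3\ll s_1$. We then replace $(s_1+s_2+s_3)^{-\eps}$ by $s_1^{-\eps}$. The difference vanishes in the divergent region and contributes no pole. The Dirichlet formula, with $a\to a-\eps$ and $n\to n-\eps/2$, now gives
\begin{equation}
F_{nbc}\simeq\frac{\Gamma(\eps)\Gamma(\frac\eps2)\Gamma(b-\frac\eps2)\Gamma(c-\frac\eps2)}{\Gamma^2(1+\frac\eps2)\,\Gamma(n-\frac\eps2)}
\simeq\frac{\Gamma(b)\Gamma(c)}{\Gamma(n)}\left(\frac2{\eps^2}+\frac{H_{n-1}-H_{b-1}-H_{c-1}}\eps\right),
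\end{equation}
where $H_j$ are the harmonic numbers. Explicitly,
\begin{equation}
F_{431}=\frac2{3\eps^2}+\frac1{9\eps},\quad F_{422}=\frac1{3\eps^2}-\frac1{36\eps},\quad
F_{541}=\frac1{2\eps^2}+\frac1{16\eps},\quad F_{532}=\frac1{6\eps^2}-\frac5{144\eps}.
\end{equation}

\begin{table}[t]
\caption{The integrals $J=\iint(\text{numerator})\,G_1^aG_2^bG_3^c$ and the coefficients of their poles.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & numerator & $abc$ & reduction & $1/\eps^2$ & $1/\eps$\\ \hline
$J_1$ & $x_1x_3$ & 421 & $-F_{431}/12$ & $-1/18$ & $-1/108$\\
$J_2$ & $x_1^2$ & 322 & $F_{332}/2$ & $0$ & $1/12$\\
$J_3$ & $x_2x_3$ & 331 & $-F_{431}/8$ & $-1/12$ & $-1/72$\\
$J_4$ & $x_3^2$ & 124 & $(F_{422}+F_{431})/12$ & $1/12$ & $1/144$\\
$J_5$ & $x_2x_3$ & 133 & $-F_{332}/8$ & $0$ & $-1/48$\\
$J_6$ & $x_1^3x_3$ & 521 & $-(F_{541}+F_{532})/32$ & $-1/48$ & $-1/1152$\\
$J_7$ & $x_1^4$ & 422 & $(F_{442}+F_{433})/4$ & $0$ & $1/32$\\
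$J_8$ & $x_1^2x_2x_3$ & 431 & $(3F_{442}-F_{431})/48$ & $-1/72$ & $5/1728$\\
$J_9$ & $x_1^2x_3^2$ & 224 & $(F_{422}+3F_{442})/24$ & $1/72$ & $1/108$\\
$J_{10}$ & $x_1^2x_2x_3$ & 233 & $(3F_{442}-F_{332})/16$ & $0$ & $1/192$\\
$J_{11}$ & $x_1x_3(x_1^2+x_2^2+x_3^2)$ & 323 & $(3F_{442}-3F_{433}-2F_{332})/8$ & $0$ & $-5/192$
\end{tabular}
\end{ruledtabular}
\end{table}

Summing the entries of Table~\ref{tab}, we obtain
\begin{equation}
S[G]=-\frac{17}{36\eps^2}-\frac1{108\eps},\qquad S[X]=\frac1{8\eps^2}-\frac1{288\eps}.
\end{equation}
Equations~\eqref{sums} then give the $g_0^2$ terms of Eqs.~\eqref{A2} and~\eqref{B2}.

The enumeration of graphs can be checked independently. At $p=0$ one has $\Pi=\partial_c\langle h^2\rangle/2$, so $\cA$ is the coefficient of $c^2$ in $\langle h^2\rangle$. Expanding the second-order correlator to order $c^2$ gives
\begin{equation}
\cA\big|_{g_0^2}=-4J_6-\tfrac12J_7-2J_8+J_9-2\iint x_1x_3^3G_1^3G_2^2G_3^3 .
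\end{equation}
This agrees with Eq.~\eqref{sums}, since the last term equals $J_{10}-J_{11}$ by the symmetry of the integrands.

\subsection{Terms of order $g_0w_0$: frozen velocity}

By Eq.~\eqref{Ward}, the velocity line is an additional term in $C$. Its momentum $q$ is transverse, and it is integrated with the measure $w_0\int_0^\infty dq\,q^{1-\xi}$, up to the factor $1+O(\xi^2)$ absorbed in Eq.~\eqref{couplings}. At $p=0$ we have $R_q=X_q=0$ and $Y_q=Q\equiv1/(q^2+1)$. The one-loop term is thus $w_0/\xi$.

Write $G=G_k$ and $G'=G_{k+q}$. The contributions (i), (iii), and (iv) to $S[P]$ have the respective integrands
\begin{equation}
-2x^2G^3G'P_k+x^2G^2G'^2P_{k+q},\qquad -2x^2G^3G'P_k-x^2G^4P_{k+q},\qquad -2x^2G^3G'P_q .
\end{equation}
In (ii) the backbone replacements cancel again, while $\partial_cT$ gives $2x^4G^3G'^3$. Let braces denote integration over $k$ and $q$ in units of $g_0w_0$. The symmetry $G\leftrightarrow G'$ leaves
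\begin{align}
\cA\big|_{g_0w_0}&=4\{x^4G^5G'\}+2\{x^4G^3G'^3\},\nonumber\\
\cB\big|_{g_0w_0}&=-5\{x^2G^4G'\}+\{x^2G^3G'^2\}+8\{x^4G^5G'\}-2\{x^2QG^3G'\}.
\label{mixed}
\end{align}

With one Feynman parameter,
\begin{equation}
\int_kx^{2j}G^aG'^b=\frac{(2j-1)!!\;\Gamma(a+b-j-d/2)}{(4\pi)^{d/2}\,2^j\,\Gamma(a)\Gamma(b)}\int_0^1dt\,\frac{t^{b-1}(1-t)^{a-1}}{[1+t(1-t)q^2]^{a+b-j-d/2}} .
\label{Feyn}
\end{equation}
Put $\sigma=\eps+\xi$. For $a+b-j=4$, the integral over $q$ equals $[t(1-t)]^{-1+\xi/2}/\sigma$, with a relative correction of second order in $\eps$ and $\xi$. The integral over $t$ is then the Euler beta function with arguments $a-1+\xi/2$ and $b-1+\xi/2$. This gives
\begin{gather}
\{x^2G^4G'\}=\frac1{12\sigma}\left(\frac2\xi-\frac32\right),\qquad
\{x^4G^5G'\}=\frac1{32\sigma}\left(\frac2\xi-\frac{11}6\right),\nonumber\\
\{x^2G^3G'^2\}=\frac1{8\sigma},\qquad \{x^4G^3G'^3\}=\frac1{32\sigma}.
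\end{gather}
In the remaining integral, $\int dq\,q^{1-\xi}Q\,[1+t(1-t)q^2]^{-\eps/2}=[t(1-t)]^{-\eps/2}/\sigma+O(\eps,\xi)$. Therefore
\begin{equation}
\{x^2QG^3G'\}=\frac1{2\eps\sigma}\int_0^1dt\,(1-t)^2[t(1-t)]^{-\eps/2}=\frac1{6\sigma}\left(\frac1\eps+\frac{13}{12}\right).
\end{equation}
Substitution into Eqs.~\eqref{mixed} yields the mixed terms of Eqs.~\eqref{A2} and~\eqref{B2}.

\subsection{Terms of order $g_0w_0$: rapid-change velocity}

The measure of the velocity line is now $2w_0\int(d\Omega/2\pi)\int_1^\infty dq\,q^{-1-\tilde\xi}$. The line $k+q$ carries the frequency $\Omega$, so its propagator is $G'_\Omega=[-i\Omega+(k+q)^2+1+icx]^{-1}$. The contribution to $\langle h^2\rangle$ has the integrand $x^2C_k\,[\,|G'_\Omega|^2-2\,{\rm Re}(G_kG'_\Omega)\,]$.

The frequency integrals are $2\int(d\Omega/2\pi)\,G'_\Omega=1$ and $2\int(d\Omega/2\pi)\,|G'_\Omega|^2=G'|_{c=0}$. Extracting the coefficient of $c^2$ and using Eq.~\eqref{Feyn}, we get
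\begin{align}
\cA\big|_{g_0w_0}&=\frac{D_0}{g_0}\int_1^\infty\frac{dq}{q^{1+\tilde\xi}}\int_kx^4\left(4G^5-G^4G'\right)\nonumber\\
&=\frac1{4\eps}\int_1^\infty\frac{dq}{q^{1+\tilde\xi}}\left(1-\int_0^1dt\,\frac{(1-t)^3}{[1+t(1-t)q^2]^{\eps/2}}\right).
\end{align}
This gives Eq.~\eqref{Awhite}. At fixed $q$, the integral over $k$ has the pole $3/(16\eps)$.

\section{Details of the one-loop calculation for Cases 2 and 3}
\label{AppB}

Let the noise have a temporal correlator $N_k(t)$ that is even in $t$ and may depend on $k$. Put $\phi(s)=\widehat N_k(s)/s$ and $e=k^2+1$. In the background $c$, the linear theory gives
\begin{equation}
\langle h^2\rangle=\int_ke^{-1}\,{\rm Re}\,\widehat N_k(e+icx).
\end{equation}
At $c=0$, the Laplace transform of the height correlator is
\begin{equation}
\widehat C_k(s)=\int\frac{d\omega}{2\pi}\,\frac{s\,N_k(\omega)}{(\omega^2+s^2)(\omega^2+e^2)}=-s\,\frac{\phi(s)-\phi(e)}{s^2-e^2}.
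\end{equation}
The one-loop graph is $\Pi=-i\int_k(p+x)\,\widehat C_k\big((k+p)^2+1\big)$. We take the coefficient of $c^2$ in $\langle h^2\rangle$ and that of $-ip$ in $\Pi$, and obtain
\begin{equation}
\cA=-\frac12\int_kx^2\left(\phi''+\frac{2\phi'}e\right),\qquad
\cB=-\frac12\int_k\left[\phi'+x^2\left(\phi''+\frac{\phi'}e\right)\right].
\label{general}
\end{equation}
All the derivatives are taken at $s=e$. The residues of the poles are the averages of these integrands over the unit sphere at $e=1$.

In Case~3, $\phi=D_0s^{-u}$ with $u=1+2\theta$. The spherical average of $x^2$ is $1/d_c$, where $d_c=2+2u$. Hence $a_\theta=u(u-1)/(2d_c)$ and $b_\theta=(u/2)(1-u/d_c)$, which is Eq.~\eqref{abtheta}.

In Case~2 we pass to the frame that moves with $V(t)$. This change of variables does not alter the renormalization constants. In the first order in $g$, the counterterm linear in $V$ averages to zero, and only the pair correlator of the noise enters. For white $V$ this correlator is $N_k(t)=D_0\exp(-yx^2|t|)$. Thus $\phi=D_0/[s(s+z)]$ with $z=yx^2$, and Eqs.~\eqref{general} give
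\begin{equation}
a(y)=\left\langle\frac{x^2}{(1+z)^3}\right\rangle,\qquad
b(y)=\left\langle\frac{2+z}{2(1+z)^2}-\frac{x^2(4+3z+z^2)}{2(1+z)^3}\right\rangle ,
\end{equation}
where the average is over the unit sphere in six dimensions.

Define $I_j=\langle(1+z)^{-j}\rangle={}_2F_1(j,\frac12;3;-y)$. With $r=\sqrt{1+y}$, Euler's integral gives
\begin{equation}
I_1=\frac{4(1+2r)}{3(1+r)^2},\qquad I_2=\frac{4(2+r)}{3(1+r)^2},\qquad I_3=\frac1r .
\end{equation}
Partial fractions lead to
\begin{equation}
a=\frac{I_2-I_3}{y},\qquad b=\frac{I_1+I_2}2-\frac{1+I_2-2I_3}{2y},
\end{equation}
which is Eq.~\eqref{aby}.

\end{document}
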